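\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Un}{\mathfrak{U}_n}
\newcommand{\Snd}{\mathbb{S}^{\operatorname{aff}}_0(n,d)}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\title[The affine $0$-Schur algebra without orbits]{A short proof of the Arkhipov--Mazin theorem on the affine $0$-Schur algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arkhipov and Mazin proved that their $0$-affine quantum group $\Un$ maps onto the affine $0$-Schur algebra $\Snd$, the equivariant $K$-theory of the variety of pairs of $n$-step flags in $\mathbb{C}^d$. We give a short proof that makes no use of the orbit structure of this variety. The relations are read off at torus fixed points. The projective bundle theorem reduces surjectivity to a component consisting of one point.
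\end{abstract}

\maketitle

\section*{Introduction}

Several versions of the quantum group of $\mathfrak{gl}_n$ map onto convolution algebras built from pairs of partial flags. This note concerns the affine version at $q=0$. We first recall how results of this kind have been proved.

\subsection*{Orbits: quantum groups and Schur algebras.}
Beilinson, Lusztig and MacPherson \cite{BLM90} realized the quantum Schur algebra by invariant functions on pairs of flags over a finite field. Ginzburg and Vasserot \cite{GV93,V98} treated the affine case using the equivariant $K$-theory of the Steinberg variety. In both settings the algebra is filtered by the relative position of two flags, and generators are found by an induction over the orbits.

\subsection*{Setting $q=0$: the theorem of Arkhipov and Mazin.}
For complete flags, dropping the cotangent directions leads to the affine $0$-Hecke algebra; see Kostant and Kumar \cite{KK90}. For partial flags it leads to the algebra $\Snd$. Arkhipov and Mazin \cite{AM22} defined an algebra $\Un$ by generators and relations and constructed a surjection $\Un\to\Snd$. Their proof of surjectivity uses the classification of orbits, the closure order, a factorization theorem for the generic product of orbits, and a filtration of $K$-theory by supports. They check the relations on configuration spaces, by means of transversality, blow-ups and Schur function identities. This is the only earlier proof known to us.

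\subsection*{Derived categories: the work of Hsu.}
Hsu \cite{H20} studied the same correspondences on derived categories of partial flag varieties. In \cite{H21} he expressed Kapranov's exceptional bundles as convolutions of these correspondences, starting from the flag variety of type $(0,\ldots,0,d)$, which is a point. That observation is the closest antecedent of our generation argument. In \cite{H25} he used shuffle formulas to identify the positive part of $\Un$ with a $K$-theoretic Hall algebra.

\subsection*{The main objective: a proof without orbits.}
An elementary correspondence between two partial flag varieties is a projective bundle over \emph{each} of them, and this remains so after taking the product with any other variety. Pulling back along one projection and twisting by the tautological line bundle therefore gives all of its $K$-theory, while pushing forward along the other is surjective. This lets us change the type of either flag in a pair, one unit at a time, until both flags have type $(0,\ldots,0,d)$. What is left is the representation ring of $GL_d$.

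For the relations we use a faithful representation by explicit operators. This method is standard (see \cite{KK90,V98} and \cite[Chapters 5 and 7]{CG97}), and here it leaves only four small computations. Apart from general properties of equivariant $K$-theory and the cohomology of projective space, the proof is self-contained. No result of \cite{AM22} is used.

\subsection*{Structure of the paper.}
Section \ref{sec: prelim} contains the definitions and the facts we need from $K$-theory. It ends with the statement to be proved:

\smallskip

\noindent\textbf{Theorem A} (Theorem \ref{thm: main}; Arkhipov--Mazin). For all $n,d\ge 1$ there is a surjective algebra homomorphism $\phi_d:\Un\to\Snd$.

\smallskip

In Subsection \ref{sub: classes} we define classes $\fe_i(p)$, $\ff_i(p)$ and $\fh_n(p)$. We compute their matrices in Subsection \ref{sub: fixed} and their relations in Subsection \ref{sub: relations}. Subsection \ref{sub: generation}, which does not depend on these computations, proves

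\smallskip

\noindent\textbf{Theorem B} (Theorem \ref{thm: generation}). The classes $\fe_i(p)$, $\ff_i(p)$ and $\fh_n(p)$ generate $\Snd$.

\smallskip

Section \ref{sec: map} deduces Theorem A.

\section{Definitions and Preliminaries}\label{sec: prelim}

\subsection{The algebra $\Un$.}

\begin{definition}[\cite{AM22}]
Let $\Un$ be the unital $\mathbb{C}$-algebra with generators $E_i(p)$, $F_i(p)$ and $H_n(p)$, where $0<i<n$ and $p\in\mathbb{Z}$, and the following relations. They are imposed for all $p,q\in\mathbb{Z}$, with all subscripts of $E$ and $F$ lying in $\{1,\ldots,n-1\}$.
\begin{align}
E_i(p)E_i(q)&=-E_i(q-1)E_i(p+1),\tag{E1}\\
E_{i+1}(p)E_i(q)&=E_i(q)E_{i+1}(p)-E_i(q+1)E_{i+1}(p-1),\tag{E2}\\
[E_i(p),E_j(q)]&=0\quad\text{for }|i-j|>1,\tag{E3}\\
F_i(p)F_i(q)&=-F_i(q+1)F_i(p-1),\tag{F1}\\
F_i(p)F_{i+1}(q)&=F_{i+1}(q)F_i(p)-F_{i+1}(q-1)F_i(p+1),\tag{F2}\\
[F_i(p),F_j(q)]&=0\quad\text{for }|i-j|>1,\tag{F3}\\
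[E_i(p),F_j(q)]&=0\quad\text{for }i\neq j,\tag{EF1}\\
[E_i(p),F_i(q)]&\text{ depends only on $i$ and $p+q$}.\tag{EF2}
\end{align}
Writing $H_i(p+q)$ for the last commutator, one further requires
\begin{align}
[H_i(p),H_j(q)]&=0\quad\text{for }1\le i,j\le n,\tag{H1}\\
H_n(p)E_{n-1}(q)&=E_{n-1}(q)H_n(p)-E_{n-1}(q+1)H_n(p-1),\tag{HE1}\\
H_i(p)E_i(q)&=-E_i(q-1)H_i(p+1),\tag{HE2}\\
[H_n(p),E_i(q)]&=0\quad\text{for }i<n-1,\tag{HE3}\\
F_{n-1}(p)H_n(q)&=H_n(q)F_{n-1}(p)-H_n(q-1)F_{n-1}(p+1),\tag{HF1}\\
H_i(p)F_i(q)&=-F_i(q+1)H_i(p-1),\tag{HF2}\\
[H_n(p),F_i(q)]&=0\quad\text{for }i<n-1.\tag{HF3}
\end{align}
\end{definition}

\subsection{Equivariant $K$-theory.}

Put $V=\mathbb{C}^d$ and $G=GL(V)$. Let $T\subset G$ be the diagonal torus and $\Bl$ the variety of complete flags in $V$. All varieties below are smooth and projective, possibly disconnected, and all $K$-groups are complexified. Thus
$$
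K^T(pt)=R(T)=\mathbb{C}[x_1^{\pm1},\ldots,x_d^{\pm1}],\qquad K^G(pt)=R(G)=R(T)^{S_d}.
$$
Besides the projection formula and flat base change, we use three standard facts.

\smallskip

\noindent\textbf{Induction} \cite[Section 5.2]{CG97}. For a $G$-variety $X$, restriction to the fiber over the standard flag is an isomorphism $K^G(\Bl\times X)\simeq K^T(X)$.

\smallskip

\noindent\textbf{Projective bundle theorem} \cite[Section 5.2]{CG97}, \cite{T87}. Let $\rho:P\to X$ be the bundle of lines, or of hyperplanes, in a $G$-equivariant vector bundle of rank $m\ge1$. Let $\Lb$ be the tautological line subbundle, respectively quotient line bundle. Then $1,[\Lb],\ldots,[\Lb]^{m-1}$ is a basis of $K^G(P)$ over $K^G(X)$, and $\rho_*\rho^*=\id$. The same holds with $T$ in place of $G$.

\smallskip

\noindent\textbf{Localization and Lefschetz formula} \cite[Sections 5.10, 5.11]{CG97}, \cite{T92}. Let $X$ and $Y$ be $T$-varieties with finitely many fixed points. A class in $K^T(X)$ that vanishes at all fixed points is $R(T)$-torsion. For $z\in X^T$ put $\lambda_z(X)=\prod(1-\chi)\neq0$, the product over the weights $\chi$ of the cotangent space at $z$. For an equivariant map $g:X\to Y$, a class $\gamma\in K^T(X)$ and a point $y\in Y^T$,
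\begin{equation}\label{eq: Lefschetz}
\frac{(g_*\gamma)|_y}{\lambda_y(Y)}=\sum_{z\in X^T,\ g(z)=y}\frac{\gamma|_z}{\lambda_z(X)}.
\end{equation}

\subsection{Partial flags and the convolution algebra.}

Let $\Fl$ be the variety of flags $\mathbf{U}=(0=U_0\subset U_1\subset\ldots\subset U_n=V)$, with equalities allowed. Its components $\Fl_\mu$ are indexed by the compositions $\mu=(\mu_1,\ldots,\mu_n)$ of $d$ into nonnegative parts, where $\mu_i=\dim U_i/U_{i-1}$.

\begin{definition}[\cite{AM22}]
The \textit{affine $0$-Schur algebra} $\Sb=\Snd$ is the space $K^G(\Fl\times\Fl)$ with the product
$$
\alpha\star\beta=\pi_{13*}(\pi_{12}^*\alpha\otimes\pi_{23}^*\beta),
$$
where $\pi_{ij}:\Fl^3\to\Fl^2$ are the projections. Its unit is the class of the diagonal.
\end{definition}

We have $\Sb=\bigoplus\Sb_{\mu\nu}$ with $\Sb_{\mu\nu}=K^G(\Fl_\mu\times\Fl_\nu)$, and these summands multiply like the blocks of a matrix. Exchanging the two flags gives an anti-involution $\tau$ of $\Sb$ with $\tau(\Sb_{\mu\nu})=\Sb_{\nu\mu}$.

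\begin{theorem}[Arkhipov--Mazin]\label{thm: main}
For all $n,d\ge1$ there is a surjective algebra homomorphism $\phi_d:\Un\to\Snd$.
\end{theorem}

\section{Relations and Generators in the Convolution Algebra}

\subsection{Elementary correspondences.}\label{sub: classes}

For $1\le i\le n$ put
$$
Z_i=\{(\mathbf{U},W)\ :\ \mathbf{U}\in\Fl,\ U_{i-1}\subset W\subset U_i,\ \dim U_i/W=1\},
$$
and let $\Lb$ be the line bundle $U_i/W$ on $Z_i$. Define $s_i,t_i:Z_i\to\Fl$ as follows. The map $s_i$ forgets $W$. For $i<n$ the map $t_i$ replaces $U_i$ by $W$, and we set $t_n=s_n$.

The fiber of $s_i$ over a flag consists of the hyperplanes in its $i$th subquotient. For $i<n$, the fiber of $t_i$ over a flag consists of the lines in its $(i+1)$st subquotient. So each map is a projective bundle over every component that meets its image, and $\Lb$ is the tautological line bundle for both.

\begin{definition}
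For $p\in\mathbb{Z}$ set
$$
\fe_i(p)=(s_i,t_i)_*[\Lb]^p\in\Sb\quad(1\le i\le n),\qquad \ff_i(p)=\tau(\fe_i(p))\quad(1\le i<n),
$$
and write $\fh_n(p)=\fe_n(p)$. Since $t_n=s_n$, the class $\fh_n(p)$ is fixed by $\tau$.
\end{definition}

These are the classes of \cite[Section 4.1]{AM22}. Regarding $\fh_n$ as one more $\fe$ is a variant of the device, used there, of adding an $(n+1)$st step to the flags.

For every $\beta\in\Sb$ we have
\begin{equation}\label{eq: push-pull}
\fe_i(p)\star\beta=(s_i\times\id)_*\bigl([\Lb]^p\otimes(t_i\times\id)^*\beta\bigr).
\end{equation}
Indeed, let $j=(s_i,t_i)\times\id:Z_i\times\Fl\to\Fl^3$. Base change gives $\pi_{12}^*\fe_i(p)=j_*[\Lb]^p$. Now apply the projection formula, noting that $\pi_{13}j=s_i\times\id$ and $\pi_{23}j=t_i\times\id$.

\subsection{Fixed points and matrices.}\label{sub: fixed}

The $T$-fixed points of $\Fl$ are the coordinate flags. We identify them with the decompositions $I=(I_1,\ldots,I_n)$ of $\{1,\ldots,d\}$ into disjoint, possibly empty parts, so that $U_i/U_{i-1}$ has weights $x_a$, $a\in I_i$. Let $\alpha\in\Sb$ act on functions $\psi:\Fl^T\to\mathbb{C}(x_1,\ldots,x_d)$ by
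$$
(\alpha\psi)(I)=\sum_{J\in\Fl^T}\frac{\alpha|_{(I,J)}}{\lambda_J(\Fl)}\,\psi(J).
$$

\begin{lemma}\label{lem: faithful}
This is a faithful representation of $\Sb$.
\end{lemma}

\begin{proof}
Formula \eqref{eq: Lefschetz} for $\pi_{13}$ reads $(\alpha\star\beta)|_{(I,K)}=\sum_J\alpha|_{(I,J)}\,\beta|_{(J,K)}/\lambda_J(\Fl)$, so the action respects products.

It remains to show that a class $\alpha\in\Sb_{\mu\nu}$ vanishing at all fixed points is zero. The projection $\Bl\times\Bl\to\Fl_\mu\times\Fl_\nu$ is a tower of projective bundles, so pullback embeds $\Sb_{\mu\nu}$ in $K^G(\Bl\times\Bl)\simeq K^T(\Bl)$. The image of $\alpha$ vanishes on $\Bl^T$ and is therefore torsion. But $K^T(\Bl)$ is free over $R(T)$, because $\Bl\to pt$ is also a tower of projective bundles.
\end{proof}

Write $I^{+a}$ for the result of moving the index $a$ to the next part of $I$, with the convention that $I^{+a}=I$ if $a\in I_n$. For $a\notin I_1$, write $I^{-a}$ for the result of moving $a$ to the previous part. Moves of distinct indices commute. For $S\subset\{1,\ldots,d\}$ and any index $a$ put
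$$
u_a(S)=\prod_{b\in S\setminus a}\Bigl(1-\frac{x_b}{x_a}\Bigr)^{-1},\qquad
v_a(S)=\prod_{b\in S\setminus a}\Bigl(1-\frac{x_a}{x_b}\Bigr)^{-1}.
$$

\begin{lemma}\label{lem: formulas}
The classes $\fe_i(p)$, $1\le i\le n$, and $\ff_i(p)$, $1\le i<n$, act by
$$
(\fe_i(p)\psi)(I)=\sum_{a\in I_i}x_a^p\,u_a(I_i)\,\psi(I^{+a}),\qquad
(\ff_i(p)\psi)(I)=\sum_{a\in I_{i+1}}x_a^p\,v_a(I_{i+1})\,\psi(I^{-a}).
$$
\end{lemma}

\begin{proof}
Since $s_i$ is smooth, $\lambda_z(Z_i)=\lambda_I(\Fl)\,\lambda_z(s_i^{-1}(I))$ for a fixed point $z$ over $I$. So \eqref{eq: Lefschetz} for the map $(s_i,t_i)$ gives
$$
(\fe_i(p)\psi)(I)=\sum_{z\in s_i^{-1}(I)^T}\frac{[\Lb]^p|_z}{\lambda_z(s_i^{-1}(I))}\,\psi(t_i(z)).
$$
The points $z$ are the coordinate hyperplanes of $U_i/U_{i-1}$, one for each $a\in I_i$. At such a point $\Lb$ has weight $x_a$, the cotangent weights of the fiber are $x_b/x_a$ for $b\in I_i\setminus a$, and $t_i(z)=I^{+a}$. For $\ff_i(p)$, exchange $s_i$ and $t_i$. The points $z$ are then the coordinate lines of $U_{i+1}/U_i$, with cotangent weights $x_a/x_b$ for $b\in I_{i+1}\setminus a$.
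\end{proof}

\subsection{Relations.}\label{sub: relations}

By Lemma \ref{lem: faithful}, identities in $\Sb$ can be checked on the operators of Lemma \ref{lem: formulas}. We omit the symbol $\star$ in this subsection. Everything follows from one rule:
\begin{equation}\label{eq: rule}
\frac{u_a(S\setminus c)}{u_a(S\cup c)}=1-\frac{x_c}{x_a}=\frac{v_c(S\setminus a)}{v_c(S\cup a)}\qquad(a\neq c).
\end{equation}

\begin{lemma}\label{lem: EE}
For all $p,q\in\mathbb{Z}$:
\begin{enumerate}
\item[(a)] $\fe_i(p)\fe_i(q)=-\fe_i(q-1)\fe_i(p+1)$ for $1\le i<n$;
\item[(b)] $\fe_{i+1}(p)\fe_i(q)=\fe_i(q)\fe_{i+1}(p)-\fe_i(q+1)\fe_{i+1}(p-1)$ for $1\le i<n$;
\item[(c)] $[\fe_i(p),\fe_j(q)]=0$ for $1\le i,j\le n$ with $|i-j|>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Rewriting $u_a(I_i)$ by \eqref{eq: rule}, we get
$$
(\fe_i(p)\fe_i(q)\psi)(I)=\sum_{a,c\in I_i,\ a\neq c}\frac{x_a^{p+1}x_c^q}{x_a-x_c}\,u_a(I_i\setminus c)\,u_c(I_i\setminus a)\,\psi(I^{+a+c}).
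$$
Exchanging $a$ and $c$ shows that this sum is antisymmetric in the exponents $p+1$ and $q$.

(b) We have
$$
(\fe_i(q)\fe_{i+1}(p)\psi)(I)=\sum_{c\in I_i}\ \sum_{a\in I_{i+1}\cup c}x_a^px_c^q\,u_c(I_i)\,u_a(I_{i+1}\cup c)\,\psi(I^{+c+a}).
$$
Subtracting the same sum for $(p-1,q+1)$ multiplies each term by $1-x_c/x_a$. This removes the terms with $a=c$. In the others, by \eqref{eq: rule}, it turns $u_a(I_{i+1}\cup c)$ into $u_a(I_{i+1})$. The result is $(\fe_{i+1}(p)\fe_i(q)\psi)(I)$, since moving $a\in I_{i+1}$ does not change $I_i$.

(c) Moving $a\in I_i$ does not change $I_j$, and moving $c\in I_j$ does not change $I_i$. So both products give $\sum_{a\in I_i,\,c\in I_j}x_a^px_c^q\,u_a(I_i)\,u_c(I_j)\,\psi(I^{+a+c})$.
\end{proof}

\begin{lemma}\label{lem: EF}
Let $1\le i,j<n$. If $i\neq j$, then $[\fe_i(p),\ff_j(q)]=0$. The commutator $[\fe_i(p),\ff_i(q)]$ acts as multiplication by a function on $\Fl^T$ that depends only on $i$ and $p+q$.
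\end{lemma}

\begin{proof}
The values of $\fe_i(p)\ff_j(q)\psi$ and $\ff_j(q)\fe_i(p)\psi$ at $I$ are, respectively,
\begin{gather*}
\sum_{a\in I_i}\ \sum_{c\in (I^{+a})_{j+1}}x_a^px_c^q\,u_a(I_i)\,v_c\bigl((I^{+a})_{j+1}\bigr)\,\psi(I^{+a-c}),\\
\sum_{c\in I_{j+1}}\ \sum_{a\in (I^{-c})_i}x_a^px_c^q\,u_a\bigl((I^{-c})_i\bigr)\,v_c(I_{j+1})\,\psi(I^{-c+a}).
\end{gather*}
In both sums, the terms with $a\neq c$ are indexed by the pairs of distinct indices $a\in I_i$, $c\in I_{j+1}$. For such a pair,
$$
\bigl((I^{+a})_{j+1},\ (I^{-c})_i\bigr)=
\begin{cases}
(I_{j+1}\cup a,\ I_i\cup c),& j=i,\\
(I_{j+1}\setminus a,\ I_i\setminus c),& j=i-1,\\
(I_{j+1},\ I_i),&\text{otherwise}.
\end{cases}
$$
In each case \eqref{eq: rule} shows that the two terms are equal, so they cancel in the commutator. Terms with $a=c$ occur only when $j=i$. Each of them is $x_a^{p+q}\,u_a(I_i)\,v_a(I_{i+1})\,\psi(I)$, which has the required form.
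\end{proof}

\subsection{Generation.}\label{sub: generation}

Let $1_{\mu\nu}\in\Sb_{\mu\nu}$ be the class of the structure sheaf. For $i<n$ put $\delta_i=(0,\ldots,0,1,-1,0,\ldots,0)$, with the $1$ in position $i$. The next lemma replaces the induction over orbits.

\begin{lemma}\label{lem: step}
Let $\mu$ and $\nu$ be compositions of $d$, let $i<n$, and suppose that $\mu_i>0$. Put $\mu'=\mu-\delta_i$. Then
$$
\Sb_{\mu\nu}=\sum_{p\in\mathbb{Z}}\fe_i(p)\star\Sb_{\mu'\nu}\qquad\text{and}\qquad 1_{\mu\nu}=\fe_i(0)\star1_{\mu'\nu}.
$$
\end{lemma}

\begin{proof}
Let $Y=s_i^{-1}(\Fl_\mu)\times\Fl_\nu=t_i^{-1}(\Fl_{\mu'})\times\Fl_\nu$. The maps $s=s_i\times\id$ and $t=t_i\times\id$ make $Y$ a projective bundle in two ways:
$$
\Fl_\mu\times\Fl_\nu\ \xleftarrow{\ s\ }\ Y\ \xrightarrow{\ t\ }\ \Fl_{\mu'}\times\Fl_\nu.
$$
By \eqref{eq: push-pull}, $\fe_i(p)\star\beta=s_*([\Lb]^p\otimes t^*\beta)$ for $\beta\in\Sb_{\mu'\nu}$. The classes $[\Lb]^p\otimes t^*\beta$ span $K^G(Y)$ by the projective bundle theorem for $t$. The same theorem for $s$ gives $s_*s^*=\id$, so $s_*$ is surjective and $s_*1=1$.
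\end{proof}

Let $A\subset\Sb$ be the unital subalgebra generated by all $\fe_i(p)$, $\ff_i(p)$ and $\fh_n(p)$. It is stable under $\tau$. Put $\omega=(0,\ldots,0,d)$. As $\Fl_\omega$ is a point, $\Sb_{\omega\omega}$ is the ring $R(G)$.

\begin{lemma}\label{lem: point}
The subalgebra $A$ contains $\Sb_{\omega\omega}$.
\end{lemma}

\begin{proof}
We first show that $1_{\omega\omega}\in A$. For $n=1$ this class is the unit. For $n>1$ let $\fe=\fe_{n-1}(0)$ and $\eta=(0,\ldots,0,d,0)$. The power $\fe^d$ lies in the sum of the blocks $\Sb_{\mu\nu}$ with $\mu-\nu=d\delta_{n-1}$, and the only such block is $\Sb_{\eta\omega}$. Hence $\fe^d=\fe^d\star1_{\omega\omega}=1_{\eta\omega}$, by $d$ applications of Lemma \ref{lem: step}. Since $\Fl_\eta$ is also a point, $1_{\omega\omega}=\tau(\fe^d)\star\fe^d\in A$.

By \eqref{eq: push-pull}, the class $\fh_n(p)\star1_{\omega\omega}\in A$ is the equivariant Euler characteristic of $\Lb^p=\mathcal{O}(p)$ on the projective space of hyperplanes in $V$. It equals $[\Sym^pV]$ for $p\ge0$ and $(-1)^{d-1}[\det V]^{-1}$ for $p=-d$. The complete symmetric polynomials and $(x_1\cdots x_d)^{-1}$ generate $R(G)$, so the lemma follows.
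\end{proof}

\begin{theorem}\label{thm: generation}
The classes $\fe_i(p)$, $\ff_i(p)$ and $\fh_n(p)$ generate $\Snd$.
\end{theorem}

\begin{proof}
Every composition $\mu\neq\omega$ has $\mu_i>0$ for some $i<n$, and subtracting $\delta_i$ lowers $\sum_k(n-k)\mu_k$. So Lemma \ref{lem: step} and induction show that, for each $\nu$,
$$
\Sb_{\omega\nu}\subset A\quad\Longrightarrow\quad\Sb_{\mu\nu}\subset A\ \text{ for all }\mu.
$$
By Lemma \ref{lem: point} this applies to $\nu=\omega$, so $A$ contains every $\Sb_{\mu\omega}$. Applying $\tau$, we find that $A$ contains every $\Sb_{\omega\nu}$. The implication now applies to all $\nu$, and $A=\Sb$.
\end{proof}

\section{The Map $\phi_d:\Un\to\Snd$}\label{sec: map}

\subsection{Construction of $\phi_d$.}

\begin{theorem}\label{thm: hom}
There is a homomorphism $\phi_d:\Un\to\Snd$ sending $E_i(p)$, $F_i(p)$ and $H_n(p)$ to $\fe_i(p)$, $\ff_i(p)$ and $\fh_n(p)$ respectively.
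\end{theorem}

\begin{proof}
Lemma \ref{lem: EE} gives (E1), (E2) and (E3). Since $\fh_n(p)=\fe_n(p)$, its parts (b) and (c) also give (HE1) and (HE3). Lemma \ref{lem: EF} gives (EF1) and (EF2), so we may define $\fh_i(p+q)=[\fe_i(p),\ff_i(q)]$ for $i<n$. All the classes $\fh_i(p)$, $1\le i\le n$, act as multiplication by functions, by Lemmas \ref{lem: formulas} and \ref{lem: EF}. This proves (H1).

Relation (HE2) is a formal consequence of these. Taking $p=q-1$ in (E1) shows that $\fe_i(q-1)\star\fe_i(q)=0$. The Leibniz rule then gives
$$
0=\bigl[\fe_i(q-1)\star\fe_i(q),\ \ff_i(p-q+1)\bigr]=\fh_i(p)\star\fe_i(q)+\fe_i(q-1)\star\fh_i(p+1).
$$

Finally, $\tau$ reverses products and exchanges $\fe_i(p)$ with $\ff_i(p)$ for $i<n$. It fixes $\fh_n(p)$, and it fixes the other $\fh_i(p)$ because $\tau[\fe_i(p),\ff_i(q)]=[\fe_i(q),\ff_i(p)]$. After renaming $p$ and $q$, it therefore carries (E1)--(E3) to (F1)--(F3), and (HE1)--(HE3) to (HF1)--(HF3).
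\end{proof}

\subsection{Surjectivity of $\phi_d$.}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The image of the homomorphism of Theorem \ref{thm: hom} contains all $\fe_i(p)$, $\ff_i(p)$ and $\fh_n(p)$. By Theorem \ref{thm: generation} it is the whole of $\Snd$.
\end{proof}

\end{document}
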